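\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fe}{\mathfrak e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\bc}{\mathbf c}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\Lam}{\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
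\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title{Spherical varieties for endoscopic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leslie attached to a well-adapted symmetric variety certain symmetric varieties of endoscopic groups. His choice of their rational forms depends on a conjecture in Galois cohomology. We construct endoscopic varieties for arbitrary homogeneous spherical varieties in characteristic zero, and give a necessary and sufficient condition for a spherical datum to descend to a given group. The conjecture is false, but we prove that the required rational forms always exist. For symmetric varieties we obtain existence, and uniqueness up to inner form, in every characteristic different from $2$ and without any well-adaptedness hypothesis.
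\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this paper is to extend the construction of endoscopic varieties from symmetric varieties to all homogeneous spherical varieties, and to make it unconditional. Throughout, $G$ is a quasi-split connected reductive group over a field $k$ with absolute Galois group $\Ga$, $A\subset B$ is a Borel pair over $k$, and $X=H\backslash G$ is spherical.

\subsection{Motivation and prior work}
The unstable terms in the relative trace formula of $X$ are expected to come from varieties $X_\fe$ for smaller groups $G_\fe$. For symmetric $X$, Leslie constructs candidates in the main existence theorem of \cite[Theorem 1.4]{Les}. He controls their rational structure by a geometric class $\mu_X\in H^1(k,\Aut_d(X))$, where $\Aut_d(X)$ is a finite quotient of $\cA_X=\Aut^G(X)$. His theorem has the following restrictions.
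\begin{itemize}
\item $X$ is symmetric, and the characteristic is good for $G$. The spherical case is left open in \cite[Remark 1.1]{Les}.
\item $X$ is \emph{well adapted}, meaning that $\Aut_d(X)$ coincides with the image $\Out(X)$ of $\cA_X$ in $\Out(H)$. Uniqueness requires the same of $X_\fe$.
\item The choice of $\mu_{X_\fe}$ assumes, for $X_\fe$, the conjecture \cite[Conjecture 3.17]{Les} that $H^1(k,\cA_X)\to H^1(k,\Aut_d(X))$ is always surjective.
\end{itemize}
More recently, Hameister and Leslie \cite{HL} proved an endoscopic fundamental lemma for $\Res_{E/k}\GL_n\backslash \mathrm U_{2n}$, which involves forms of $X_\fe$ with other geometric classes. We therefore determine all the classes that occur.

\subsection{Descent on the dual side}
By \cite{SV,KS} there is a morphism
\[
\xi_X:\check G_X\times\SL_2\longrightarrow \check G .
\]
Its restriction $\varphi_X$ to $\check G_X$ lands in a subgroup $\hat G_X$ of maximal rank, and the $\SL_2$ is principal in a Levi subgroup $\check L_X$. Put $\hat X=\varphi_X(\check G_X)\backslash\hat G_X$. Let $\hat X^\heartsuit$ consist of the $\check G_X$-translates of the images of those $t\in\check A$ with $t^2\in Z(\check L_X)$. For symmetric $X$ this is Leslie's locus. Write $\check G_{X,x}$ for the identity component of the stabilizer of $x\in \hat X$.

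Leslie defines $\check G_\fe$ using the symmetrization map $\hat X\to\check G$, which is not available in general. We instead consider all connected reductive subgroups $\check G_\fe$ with $\check L_X\subset\check G_\fe\subset\check G$. We call $\check G_\fe$ \emph{admissible} if it satisfies three conditions (E1)--(E3) on its roots (Definition \ref{Def: admissible}). The first two say that $\check G_\fe\cap\hat G_X$ has the shape of a descendant in the symmetric theory. The third is vacuous for symmetric varieties. It concerns a configuration of two spherical roots found on the spheres $S^{4n-1}$ and $S^{15}$ with their Hopf fibrations.

An \emph{endoscopic datum} $\fe$ for $X$ is an admissible subgroup together with a compatible twist of the Galois action by the little Weyl group $W_X$ (Definition \ref{Def: datum}). It determines a quasi-split $k$-group $G_\fe$.

\subsection{Endoscopic spherical varieties}
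A \emph{descendant} of $X$ is a homogeneous spherical $G_\fe$-variety which inherits its weight lattice, roots and colors from $X$, in the sense of Definition \ref{Def: descendant}. Theorem \ref{Thm: criterion} shows that, given (E1), a descendant exists over $\bar k$ \emph{if and only if} $\check G_\fe$ is admissible, and that it is then unique. Over $k$ we prove the following, where $X^\circ=H^\circ\backslash G$.

\begin{Thm}\label{Thm: main}
Suppose $\operatorname{char}k=0$. Let $X=H\backslash G$ be any homogeneous spherical variety and $\fe$ an endoscopic datum for $X$. There is a descendant $X_\fe=H_\fe\backslash G_\fe$, with $H_\fe$ defined over $k$, such that
\begin{enumerate}
\item the canonical torus $A_{X_\fe}$ is the twist of $A_X$ by the cocycle of $\fe$, and $\pi_0(H_\fe)\simeq\pi_0(H)$;
\item $\check G_{X_\fe}=\varphi_X^{-1}(\check G_\fe)^\circ$, $\hat G_{X_\fe}=(\hat G_X\cap\check G_\fe)^\circ$ and $\check L_{X_\fe}=\check L_X$, and $\xi_{X_\fe}$ is $\check G_\fe$-conjugate to the restriction of $\xi_X$;
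\item there is a canonical $k$-morphism $\dist_\fe:\Aut_d(X)\to\Aut_d(X_\fe)$;
\item $\mu_{X_\fe}=\dist_\fe(\mu_X)$.
\end{enumerate}
The geometric classes of the forms of $X_\fe$ with a rational point are exactly the classes in the image of $H^1(k,\Aut_d(X_\fe^\circ))$.

Every $x\in\hat X^{\heartsuit,\Ga}$ gives rise to an endoscopic datum with $\check G_{X_\fe}$ conjugate to $\check G_{X,x}$.
\end{Thm}

For instance, the Rankin--Selberg variety is endoscopic for $\Sp_{2n}\backslash\GL_{2n+1}$ (Example \ref{Ex: RS}).

\subsection{Rational forms of symmetric varieties}
The surjectivity conjecture is false, even for symmetric varieties of simply connected groups (Proposition \ref{Prop: false}). So (4) cannot be obtained by verifying it. For symmetric $X$ we lift $\mu_X$ to an \emph{outer class} $\nu_X\in H^1(k,\Out(X))$ which always separates inner classes of forms. This removes the remaining hypotheses.

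\begin{Thm}\label{Thm: symmetric}
Suppose $\operatorname{char}k\ne2$. Let $\theta$ be a $k$-involution of $G$, let $H$ be a smooth $k$-subgroup with $(G^\theta)^\circ\subset H\subset N_G(G^\theta)$, and let $X=H\backslash G$. Let $x\in\hat X^{\heartsuit,\Ga}$, and let $G_\fe$ be the endoscopic group attached to $x$ in \cite{Les}. There are a $k$-involution $\theta_\fe$ of $G_\fe$ and a smooth $k$-subgroup
\[
(G_\fe^{\theta_\fe})^\circ\subset H_\fe\subset N_{G_\fe}(G_\fe^{\theta_\fe})
\]
such that $X_\fe=H_\fe\backslash G_\fe$ satisfies \textup{(1)--(4)} of Theorem \ref{Thm: main}, and $\nu_{X_\fe}$ is the image of $\nu_X$ under a canonical morphism $\Out(X)\to\Out(X_\fe)$. The last condition determines the form $X_\fe$ up to $G_\fe$-inner twist.
\end{Thm}

\begin{Rem}[Limits of the results]
For non-symmetric $X$, we obtain uniqueness up to inner twist only when $X_\fe$ is well adapted. Example \ref{Ex: SU5} shows that the transfer of outer classes has no direct analogue in general. For non-symmetric $X$ we also do not claim that the subgroup $\check G_\fe$ attached to a point $x$ is the centralizer of one Galois-fixed element. Finally, we do not address the embeddings of flats in \cite[\S\S7--8]{Les}, or which geometric class a given stabilization requires.
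\end{Rem}

\subsection{Outline}
Section \ref{Sec: prelim} recalls spherical data and dual groups. Section \ref{Sec: data} constructs descendants by verifying Luna's axioms. The main point is that reflecting in a simple spherical root which is lost in $G_\fe$ keeps all positive roots of $G_\fe$ positive. This lets us adapt the familiar method of minimal elements for integral root systems (as in \cite{LY}) and reduce to rank two. Section \ref{Sec: rational} proves Theorem \ref{Thm: main}, Section \ref{Sec: symmetric} proves Theorem \ref{Thm: symmetric}, and Section \ref{Sec: examples} contains the examples.

\section{Preliminaries}\label{Sec: prelim}

Until Section \ref{Sec: symmetric} we assume $\operatorname{char}k=0$. Let $\De\subset\Phi^+\subset\Phi$ be the simple, positive and all roots of $G$, and $W$ the Weyl group. We write $D(M)$ for the group of multiplicative type with character module $M$.

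\subsection{Spherical roots}\label{Sec: roots}
Let $\fX=X^*(A_X)$ be the weight lattice of $X$ and $\De^p\subset\De$ its set of parabolic roots. Let $\Sigma$ be the set of spherical roots, normalized to be primitive in $\zz\Phi$. For $\sig\in\Sigma$, let $|\sig|\subset\De$ be its support and $\sig^{min}$ the positive multiple which is primitive in $\fX$.

We call the vertices in $\De^p$ \emph{black} and the other simple roots \emph{white}. Black coroots vanish on $\fX$, so a black vertex adjacent to $|\sig|$ belongs to $|\sig|$. The symbol $\equiv$ denotes congruence modulo the lattice spanned by the black coroots.

The possible $\sig$ are listed in \cite[\S5]{KS}. We say that $\sig$ has \emph{type R} if $\sig\in\Phi$; this combines the types $T$ and $N$ of \cite{SV}. Such a root is either simple (type $A_1$) or appears in Table \ref{Tab}. There $a=a_\sig$ and $b=b_\sig$ are the coroots of the white vertices of $|\sig|$. In each row $\la a,\sig\ra=1$, and $\sig$ has minimal length in the root system of $|\sig|$. Thus $a'=\check\sig-a$ is also a positive coroot, with $\la a',\sig\ra=1$.

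\begin{table}[ht]
\caption{Non-simple spherical roots of type R}\label{Tab}
\begin{tabular}{|c|c|c|c|c|c|}\hline
type&$\sig$&$a$&$b$&$\check\sig\equiv$&$\la b,\sig\ra$\\\hline
$A_n$, $n\ge2$&$\al_1+\dots+\al_n$&$\check\al_1$&$\check\al_n$&$a+b$&$1$\\
$B_n$, $n\ge2$&$\al_1+\dots+\al_n$&$\check\al_1$&&$2a$&\\
$B'_n$, $n\ge2$&$\al_1+\dots+\al_n$&$\check\al_1$&$\check\al_n$&$2a+b$&$0$\\
$C_n$, $n\ge3$&$\al_1+2\al_2+\dots+2\al_{n-1}+\al_n$&$\check\al_2$&&$2a$&\\
$C'_n$, $n\ge3$&$\al_1+2\al_2+\dots+2\al_{n-1}+\al_n$&$\check\al_2$&$\check\al_1$&$2a+b$&$0$\\
$F_4$&$\al_1+2\al_2+3\al_3+2\al_4$&$\check\al_4$&&$2a$&\\
$G_2$&$2\al_1+\al_2$&$\check\al_1$&&$2a$&\\
$G'_2$&$\al_1+\al_2$&$\check\al_2$&$\check\al_1$&$3a+b$&$-1$\\\hline
\end{tabular}
\end{table}

Otherwise $\sig$ has \emph{type G}, and $\sig=\eta_1+\eta_2$ for two orthogonal \emph{associated roots}. In the usual coordinates the cases are:
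\begin{itemize}
\item $D_2$: $\eta_1,\eta_2$ are orthogonal white simple roots;
\item $D_n$, $n\ge3$: $\eta_1=e_1-e_n$, $\eta_2=e_1+e_n$, and only $\al_1$ is white;
\item $B_3''$: $\eta_1=e_1+e_3$, $\eta_2=e_2$, and only $\al_3=e_3$ is white.
\end{itemize}
In the last two cases $\check\eta_1\equiv\check\eta_2$. Put $\hat\sig=\{\check\eta_1,\check\eta_2\}$ in type G and $\hat\sig=\{\check\sig\}$ in type R.

\subsection{Colors and automorphisms}\label{Sec: colors}
By \cite{Lu,Los,BP}, homogeneous spherical varieties over $\bar k$ are classified by \emph{Luna data} (see \cite[\S2]{Hof} for a summary). Such a datum consists of $\fX$, $\De^p$, a linearly independent set $\Sigma^{min}$ of primitive vectors of $\fX$, and a finite set $\cD^a$ with a map $\rho:\cD^a\to\Hom(\fX,\zz)$. The axioms are as follows.
\begin{enumerate}
\item[(L1)] Black coroots vanish on $\fX$. Each element of $\Sigma^{min}$, with the coloring of its support, is one of the roots $\sig$ above, or $2\sig$ in type $A_1,B_n,G_2$, or $\sig/2$ in type G.
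\item[(L2)] If $\al\in\De$ and $2\al\in\Sigma^{min}$, then $\check\al/2$ is integral on $\fX$ and nonpositive on the other spherical roots. In type $D_2$, $\check\eta_1=\check\eta_2$ on $\fX$.
\item[(L3)] For $\al\in\Sigma^{min}\cap\De$, exactly two $D\in\cD^a$ satisfy $\la\rho(D),\al\ra=1$, and their images add up to $\check\al|_\fX$. Every $D\in\cD^a$ occurs in this way. All other pairings between $\cD^a$ and $\Sigma^{min}$ are nonpositive.
\end{enumerate}

For $\tau\in\Sigma$ of type R we define an unordered \emph{color pair} in $\Hom(\fX,\zz)$ by
\[
\bc(\tau)=\begin{cases}
\text{the two functionals in (L3)}&\tau\in\De\cap\fX,\\
\{\check\tau/2,\check\tau/2\}&\tau\in\De\setminus\fX,\\
\{a_\tau|_\fX,\ a'_\tau|_\fX\}&\tau\notin\De.
\end{cases}
\]
Its members add up to $\check\tau|_\fX$ and take the value $1$ on $\tau$. This is in the spirit of the virtual colors of \cite{Sa}.

Call $\sig\in\Sigma$ \emph{doubled} if it has type $B_n$ or $G_2$, or has type $A_1$ and the two members of $\bc(\sig)$ coincide. Let $\Lam$ be spanned by the $2\sig$ with $\sig$ doubled and the remaining $\sig\in\Sigma$. By \cite{Kn}, \cite[Theorem 2]{Los} and \cite[Appendix B]{BG}, we have $\cA_X=D(\fX/\Lam)\subset A_X$.

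By \cite[Corollary 1.5]{Hof}, $X^\circ$ has the same $\De^p$, $\Sigma$ and color pairs as $X$, and its weight lattice is
\begin{equation}\label{eqn: circ}
\fX^\circ=\{\lam\in X^*(A)\cap\fX_\qq:\ \la c,\lam\ra\in\zz\text{ for all members $c$ of color pairs}\}.
\end{equation}
(The other colors are restrictions of coroots and impose no condition.) Hence $\pi_0(H)=D(\fX^\circ/\fX)$. Put $\Lam^d=\Lam+\zz(\Sigma\cap\fX^\circ)$. The groups of \cite[\S3.4]{Les} are
\[
\Aut_d(X^\circ)=D(\Lam^d/\Lam),\qquad \Aut_d(X)=D((\fX\cap\Lam^d)/\Lam).
\]
We use two properties of the geometric class, both part of its construction there. Twisting $X$ by a class in $H^1(k,\cA_X)$ multiplies $\mu_X$ by the image of that class, and $\mu_X$ is the image of $\mu_{X^\circ}$.

\subsection{The dual group}\label{Sec: dual}
We use the following results of \cite[\S\S4--7, 9]{KS}. The elements of $\hat\sig$ have a common restriction to $\fX$, also denoted $\check\sig$. With these coroots, $\Sigma$ is the base of a root datum on $\fX+\zz\Sigma$. Its roots are denoted $\Phi_X$, its Weyl group $W_X$ preserves $\fX$, and its dual group is $\check G_X$, with maximal torus $\check A_X$. In particular $\la\check\sig,\tau\ra\le0$ for distinct $\sig,\tau\in\Sigma$.

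The set $\hat\De=\bigsqcup_{\sig\in\Sigma}\hat\sig$ is the base of an additively closed subsystem $\hat\Phi_X\subset\check\Phi$, which is the root system of $\hat G_X$. The involution of $\hat\De$ with orbits $\hat\sig$ is a diagram automorphism, except that it may exchange the two ends of a component of type $B_3$.

The Levi subgroup $\check L_X$ has base $\check\De^p$. Fix the principal $\SL_2$ given by a pinning of it. Call a morphism $\check G_X\times\SL_2\to\check G$ \emph{adapted} if it extends this $\SL_2$ and the natural map $\check A_X\to\check A$, and sends $\check G_X$ into $\hat G_X$. The morphism $\xi_X$ is adapted.

For $\sig\in\Sigma$, let $n_\sig\in W$ be the product of the reflections in the elements of $\hat\sig$.

\begin{Lem}\label{Lem: lift}
\begin{enumerate}
\item The $n_\sig$ define an embedding $W_X\subset W$, and $W_X$ preserves $\De^p$.
\item We have $\hat\Phi_X=W_X\hat\De$. For $\sig\in\Sigma$, the elements of $\hat\Phi_X$ restricting to $\check\sig$ are those of $\hat\sig$.
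\item If $\sig\in\Sigma$ has type G, every positive coroot supported in $|\sig|$ is congruent to $0$ or to an element of $\hat\sig$.
\item Let $\sig\in\Sigma$ have type G and let $\be\in\Phi^+$ satisfy $\la\check\be,\sig\ra=0$. In type $D_2$, assume $|\be|\cap|\sig|=\emptyset$. Then $n_\sig\check\be\equiv\check\be$.
\item Let $\mathcal B$ consist of $\check\De^p$, both elements of $\hat\sig$ for each $\sig\in\Sigma$ of type $D_2$, and one element of $\hat\sig$ for each other $\sig\in\Sigma$. Then $\mathcal B$ is linearly independent.
\end{enumerate}
\end{Lem}
\begin{proof}
Each $n_\sig$ acts on $\fX_\qq$ as the reflection in $\sig$. A strictly dominant $\lam\in\fX_\qq$ is regular for $\hat\Phi_X$. So the group generated by the $n_\sig$ acts faithfully on $\fX_\qq$. By the formulas in \S\ref{Sec: roots}, $n_\sig$ exchanges two black vertices in types $D_{n\ge3}$ and $B_3''$, and fixes all other black vertices. This gives (1).

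The longest element of $W_X$ makes $\lam$ antidominant, so it changes the sign of every element of $\hat\Phi_X$. The only positive elements of $\hat\Phi_X$ made negative by $n_\sig$ are those of $\hat\sig$. Hence $\hat\Phi_X=W_X\hat\De$. The rest of (2) follows from the linear independence of the $\check\sig$.

For (3), type $D_2$ is clear, and in the other cases the white coroot has coefficient $1$ in the highest coroot. For (4), we have
\[
n_\sig\check\be=\check\be-\la\check\be,\eta_1\ra(\check\eta_1-\check\eta_2).
\]
This suffices except in type $D_2$. There the numbers $\la\check\be,\eta_i\ra$ are nonpositive with sum zero, so they vanish.

For (5), restrict a linear relation to $\fX$. We find that it involves only black coroots and the differences $\check\eta_1-\check\eta_2$ in type $D_2$. These have pairwise disjoint supports.
\end{proof}

By (2), the sets $\hat\sig$ and the types R and G extend $W_X$-equivariantly to all $\sig\in\Phi_X$. Let $W'\subset W_X$ be generated by the $n_\sig$ with $\sig\in\Sigma$ of type G. These roots lie in $\Lam$, so
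\begin{equation}\label{eqn: trivial}
w\lam-\lam\in\Lam\qquad\text{for }w\in W',\ \lam\in X^*(A)\cap\fX_\qq .
\end{equation}

\begin{Lem}\label{Lem: adapted}
An adapted morphism sends the root space of $\check\sig$ into $\bigoplus_{\check\eta\in\hat\sig}\check{\mathfrak g}_{\check\eta}$, with all components nonzero. Any two adapted morphisms are conjugate under $Z(\check L_X)$.
\end{Lem}
\begin{proof}
It suffices to treat $\sig\in\Sigma$. By Lemma \ref{Lem: lift}(2), the Chevalley generators satisfy $e_\sig\mapsto\sum x_\eta e_\eta$ and $f_\sig\mapsto\sum y_\eta f_\eta$. Taking the bracket gives $x_\eta y_\eta=1$. So the $x_\eta$ are nonzero and determine the morphism.

In types $D_{n\ge3}$ and $B_3''$, the sum of $\check\eta_1$ and a suitable black coroot is a coroot. Hence the principal nilpotent element of $\check L_X$ kills at most one line in $\check{\mathfrak g}_{\check\eta_1}\oplus\check{\mathfrak g}_{\check\eta_2}$, and this fixes $x_{\eta_1}/x_{\eta_2}$. By Lemma \ref{Lem: lift}(5), $Z(\check L_X)$ acts transitively on the remaining parameters.
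\end{proof}

\section{Endoscopic spherical data}\label{Sec: data}

In this section we work over $\bar k$.

\subsection{Hopf roots}
\begin{Def}
A root $\tau\in\Sigma$ of type $B_n'$ or $C_n'$ is a \emph{Hopf root} if $b_\tau|_\fX=\check\sig$ for some $\sig\in\Sigma$, called its \emph{partner}.
\end{Def}

The list in \S\ref{Sec: roots} shows that $\la\check\al,\sig\ra\le2$ for all $\al\in\De$ and $\sig\in\Sigma$. Equality holds exactly when $\sig$ has type $A_1$ or G and $\al$ is a white vertex of $|\sig|$. In that case $\check\al$ is congruent to an element of $\hat\sig$. This applies to $b_\tau$ and the partner $\sig$ of a Hopf root. We also have $\la\check\sig,\tau\ra=\la b_\tau,\tau\ra=0$. Therefore $\la a_\tau,\sig\ra=-1$ and $\la a_\tau',\sig\ra=1$.

\begin{Lem}\label{Lem: positive}
Let $\tau\ne\sig$ lie in $\Sigma$, with $\tau$ of type R. Suppose $c\in\bc(\tau)$ and $\la c,\sig\ra>0$. Then one of the following holds.
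\begin{enumerate}
\item $\tau,\sig\in\De\cap\fX$ and $c\in\bc(\sig)$.
\item Both roots appear in Table \ref{Tab}, $\sig\in\fX$ and $c\in\bc(\sig)$. Moreover, some $\al\in|\sig|$ satisfies $\check\al\equiv a_\tau$ or $\check\al\equiv a'_\tau$.
\item $\tau$ is a Hopf root with partner $\sig$.
\end{enumerate}
\end{Lem}
\begin{proof}
We have $c\ne\check\tau/2$. If $\tau\in\De$, then (1) follows from (L3). So let $\tau\notin\De$.

Suppose first that $c$ is the restriction of $a_\tau$, or that $\tau$ has type $A_n$. Then $c=\check\al|_\fX$ for a simple coroot $\check\al$ congruent to $a_\tau$ or $a'_\tau$. Positivity on $\sig$ makes $\al$ a white vertex of $|\sig|$. Since $\la c,\tau\ra=1$, the functional $c$ is not a positive multiple of $\check\sig$. So $\sig$ has type $A_{n\geq2}$, $B_n'$, $C_n'$ or $G_2'$, and Table \ref{Tab} gives (2).

Otherwise $\tau$ has type $B'_n$, $C'_n$ or $G_2'$, and $c=a'_\tau|_\fX$. From $\la\check\tau,\sig\ra\le0$ we get $\la a_\tau,\sig\ra\le-1$. In type $G_2'$ this gives $\la b_\tau,\sig\ra=\la a'_\tau-2a_\tau,\sig\ra\ge3$, which is impossible. In the other two types it gives $\la b_\tau,\sig\ra=\la a'_\tau-a_\tau,\sig\ra\ge2$, which yields (3).
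\end{proof}

\begin{Lem}\label{Lem: extend}
The rule $\bc(w\tau)=w\bc(\tau)$, for $w\in W'$ and $\tau\in\Sigma$ of type R, is well defined.
\end{Lem}
\begin{proof}
The root $w\tau$ determines $\tau$, since they differ by simple roots of type G. As $-\tau$ is dominant for $W'$, its stabilizer in $W'$ is generated by the $n_\sig$ with $\sig\in\Sigma$ of type G and $\sig\perp\tau$. The members of $\bc(\tau)$ take opposite values on such a $\sig$. If these values are zero, $n_\sig$ fixes both members. Otherwise $\tau$ is a Hopf root with partner $\sig$ by Lemma \ref{Lem: positive}, and $n_\sig$ exchanges them.
\end{proof}

\begin{Lem}\label{Lem: isolated}
Let $\tau$ be a Hopf root with partner $\sig$, and let $\sig'\in\Sigma\setminus\{\sig\}$ have type G. Then $n_{\sig'}a_\tau\equiv a_\tau$ and $n_{\sig'}b_\tau\equiv b_\tau$.
\end{Lem}
\begin{proof}
We first show that $\sig'\perp\tau$. If not, every white vertex of $|\sig'|$ pairs negatively with $\tau$. It therefore lies outside $|\tau|$ and is adjacent to it. The component of $\De$ containing $|\tau|$ is a chain with exactly one double edge, and this edge lies in $|\tau|$. This excludes the types $D_{n\ge4}$ and $B_3''$ for $\sig'$.

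In type $D_3$, the white vertex has two black neighbors, one of which is an end of $|\tau|$. The only possible black end is the long root in type $C'_n$. A vertex outside $|\tau|$ attached to that root is an end of $F_4$, and has only one neighbor. This is a contradiction.

In type $D_2$, the set $|\tau|$ has two outside neighbors. So the component is $F_4$, with $\tau=\al_2+\al_3$, $\sig'=\al_1+\al_4$ and $b_\tau=\check\al_3$, and all four vertices are white. White vertices of $|\sig|$ are orthogonal to $\tau$, so $|\sig|$ meets this component only in $\al_3$. Then $\la\check\al_1,\sig\ra=0\neq\la\check\al_4,\sig\ra$, contrary to (L2).

Thus $\la 2a_\tau+b_\tau,\sig'\ra=0$. Neither $a_\tau$ nor $b_\tau$ restricts to $\check\sig'$, so neither is supported in $|\sig'|$. Both are therefore nonpositive on $\sig'$, and hence zero on it. Apply Lemma \ref{Lem: lift}(4).
\end{proof}

\subsection{Admissible subgroups}
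Let $\check G_\fe$ be a connected reductive subgroup with $\check L_X\subset \check G_\fe\subset\check G$. Its root system satisfies $\check\Phi_\fe=\check\Phi\cap\zz\check\Phi_\fe$. In particular, whether a coroot lies in $\check\Phi_\fe$ depends only on its class under $\equiv$.

Let $G_\fe$ be the dual group, with positive roots $\Phi_\fe^+=\Phi_\fe\cap\Phi^+$ and base $\De_\fe\supset\De^p$. Put
\[
\Phi_{X,\fe}=\{\sig\in\Phi_X:\hat\sig\subset\check\Phi_\fe\}.
\]
By Lemma \ref{Lem: adapted}, this is dual to the root system of $\varphi_X^{-1}(\check G_\fe)^\circ$. Let $\Sigma_\fe$ be the base of $\Phi_{X,\fe}^+=\Phi_{X,\fe}\cap\Phi_X^+$.

\begin{Def}\label{Def: admissible}
The subgroup $\check G_\fe$, or its root system, is \emph{admissible} if
\begin{enumerate}
\item[(E1)] $\Phi_{X,\fe}$ contains all roots of type R;
\item[(E2)] for each $\sig\in\Phi_X$ of type G, $\check\Phi_\fe$ contains both elements of $\hat\sig$ or neither;
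\item[(E3)] for each Hopf root $\tau$, if $b_\tau\in\check\Phi_\fe$ then $a_\tau\in\check\Phi_\fe$.
\end{enumerate}
\end{Def}

The next lemma does not assume admissibility.

\begin{Lem}\label{Lem: rank one}
Let $\tau\in\Sigma\cap\Phi_{X,\fe}$. If $\tau$ has type $A_1$ or G, then $|\tau|\subset\De_\fe$. Otherwise, either $a_\tau,a'_\tau\in\check\Phi_\fe$ and $|\tau|\subset\De_\fe$, or $a_\tau,a_\tau'\notin\check\Phi_\fe$ and $\tau\in\De_\fe$.
\end{Lem}
\begin{proof}
The first assertion follows from Lemma \ref{Lem: lift}(3). For the second, $a+a'=\check\tau$ lies in $\check\Phi_\fe$, so $a$ does if and only if $a'$ does. If they do, then so does $b$ by Table \ref{Tab}, and $|\tau|\subset\De_\fe$.

It remains to show that $\tau\notin\De_\fe$ implies $a\in\check\Phi_\fe$. Write $\check\tau=\check\be_1+\check\be_2$ with $\be_i\in\Phi_\fe^+$. Since $\tau$ has minimal length, $\la\check\be_i,\tau\ra\le1$, so both pairings equal $1$. One of the $\check\be_i$ does not involve $b$. It is congruent to a multiple of $a$, and the pairing shows that it is congruent to $a$.
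\end{proof}

For $w\in W_X$, the subscript $w\fe$ will refer to the subsystem $w\check\Phi_\fe$.

\begin{Lem}\label{Lem: move}
Suppose that $\check G_\fe$ is admissible.
\begin{enumerate}
\item Let $w\in W_X$ satisfy $w\Phi_{X,\fe}^+\subset\Phi_X^+$. Then $w\in W'$, the system $w\check\Phi_\fe$ is admissible, $w\De_\fe=\De_{w\fe}$ and $w\Sigma_\fe=\Sigma_{w\fe}$.
\item Given $\tau\in\Sigma_\fe$, there is such a $w$ with $w\tau\in\Sigma$. Given also $\tau'\in\Sigma_\fe\setminus\{\tau\}$, we may arrange that $w\tau'\in\qq w\tau+\qq\sig$ for some $\sig\in\Sigma$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) If $w\ne1$, choose $\sig\in\Sigma$ with $w\sig<0$. Then $\sig\notin\Phi_{X,\fe}$, so $n_\sig\Phi^+_{X,\fe}\subset\Phi_X^+$. By (E1) and (E2), $\sig$ has type G and $\hat\sig\cap\check\Phi_\fe=\emptyset$.

A positive root made negative by $n_\sig$ is supported in $|\sig|$. It is not a sum of black roots, since $n_\sig$ permutes these. By Lemma \ref{Lem: lift}(3) it does not lie in $\Phi_\fe$. Hence $n_\sig\Phi_\fe^+\subset\Phi^+$.

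Conditions (E1) and (E2) are $W_X$-invariant. If a Hopf root $\tau$ has partner $\sig$, then $b_\tau\notin n_\sig\check\Phi_\fe$, so (E3) holds for $\tau$ and $n_\sig\check\Phi_\fe$. For the other Hopf roots, (E3) is preserved by Lemma \ref{Lem: isolated}. Now apply induction on the length to $wn_\sig$ and $n_\sig\check\Phi_\fe$.

(2) Extend $\Sigma_\fe$ to a basis of $\fX_\qq$ ending in $\tau',\tau$ (or just in $\tau$), and order $\fX_\qq$ lexicographically. This defines a positive system of $\Phi_X$ containing $\Phi^+_{X,\fe}$. The subspaces $\qq\tau$ and $\qq\tau+\qq\tau'$ are convex for the order, so each is spanned by simple roots of this positive system. Take $w$ carrying the system to $\Phi_X^+$.
\end{proof}

In particular $\Sigma_\fe\subset W'\Sigma$, so $\bc(\tau)$ is defined for all $\tau\in\Sigma_\fe$ of type R. An element $w$ as in (1) is an isomorphism of based root data from $G_\fe$ to $G_{w\fe}$, and it respects $\fX$, $\De^p$ and $\bc$.

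\subsection{Existence}
The following proposition will give axiom (L3).

\begin{Prop}\label{Prop: key}
Suppose that $\check G_\fe$ is admissible. Let $\tau\ne\tau'$ lie in $\Sigma_\fe$, with $\tau\in\De_\fe\cap\fX$. If $c\in\bc(\tau)$ and $\la c,\tau'\ra>0$, then $\tau'\in\De_\fe\cap\fX$ and $c\in\bc(\tau')$.
\end{Prop}
\begin{proof}
By Lemma \ref{Lem: move} we may assume that $\tau\in\Sigma$ and $\tau'\in\qq\tau+\qq\sig$ with $\sig\in\Sigma$.

Suppose $\tau'=\sig$, and apply Lemma \ref{Lem: positive}. In its case (1) we are done. In the other two cases $a_\tau,a'_\tau\notin\check\Phi_\fe$, by Lemma \ref{Lem: rank one}. In case (2) it follows that $|\sig|\not\subset\De_\fe$, so $\sig\in\De_\fe$ by the same lemma. In case (3) we have $b_\tau\in\check\Phi_\fe$, because $\sig\in\Phi_{X,\fe}$. This contradicts (E3).

Now suppose $\tau'\ne\sig$. The plane contains at most two elements of $\Sigma_\fe$, so $\sig\notin\Phi_{X,\fe}$, and $\sig=\eta_1+\eta_2$ has type G. The plane contains three positive roots, so $\la\check\eta_i,\tau\ra=\la\check\sig,\tau\ra<0$. Hence
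\[
\la\check\tau,\sig\ra=\la\check\tau,\eta_1\ra+\la\check\tau,\eta_2\ra\le-2,
\]
which forces $\la\check\sig,\tau\ra=-1$. The root $n_\sig\tau=\tau+\sig$ lies in $\Phi_{X,\fe}$ by (E1). It is simple there, since $\sig\notin\Phi_{X,\fe}$. Thus $\tau'=n_\sig\tau\in\fX$.

Lemma \ref{Lem: positive} gives $\la c,\sig\ra\le0$. This number is an integer and $1+\la c,\sig\ra=\la c,\tau'\ra>0$, so it is zero. Therefore $c=n_\sig c\in\bc(\tau')$.

To see that $\tau'\in\De_\fe$, it suffices by Lemma \ref{Lem: move}(1) to show that $\tau\in\De_{n_\sig\fe}$. This is clear if $\tau\in\De$. Otherwise $c=\check\be|_\fX$ with $\check\be\in\{a_\tau,a'_\tau\}$, and $\check\be\notin\check\Phi_\fe$.

If $\sig$ has type $D_2$, we claim that $|\sig|\cap|\tau|=\emptyset$. Indeed, both $\check\eta_i$ are negative on $\tau$. A vertex of $|\tau|$ has this property only in type $G_2'$, and in that type only one simple coroot of $G$ has it.

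So Lemma \ref{Lem: lift}(4) applies in all cases, and gives $\check\be\notin n_\sig\check\Phi_\fe$. By Lemma \ref{Lem: rank one}, $\tau\in\De_{n_\sig\fe}$.
\end{proof}

\begin{Def}\label{Def: descendant}
Assume (E1). A \emph{descendant} of $X$ is a homogeneous spherical $G_\fe$-variety $Y$ such that
\begin{enumerate}
\item[(D1)] $Y$ has weight lattice $\fX$ and parabolic roots $\De^p$;
\item[(D2)] $\Phi_Y=\Phi_{X,\fe}$, with the same coroots, and $\hat\Phi_Y=\hat\Phi_X\cap\check\Phi_\fe$;
\item[(D3)] each $\tau\in\Sigma_\fe\cap W'\Sigma$ of type R has color pair $\bc(\tau)$ in $Y$.
\end{enumerate}
\end{Def}

\begin{Thm}\label{Thm: criterion}
Assume \textup{(E1)}. A descendant exists over $\bar k$ if and only if $\check G_\fe$ is admissible. It is unique up to isomorphism.
\end{Thm}
\begin{proof}
Suppose that $\check G_\fe$ is admissible. Let $\Sigma_\fe^{min}$ consist of the primitive vectors of $\fX$ on the rays through $\Sigma_\fe$. Let $\cD^a_\fe$ be the set of functionals occurring in the pairs $\bc(\tau)$ with $\tau\in\Sigma_\fe\cap\De_\fe\cap\fX$. When $\bc(\tau)=\{\check\tau/2,\check\tau/2\}$ we count this functional twice. It then belongs to no other pair, being nonpositive on $\Sigma_\fe\setminus\{\tau\}$. Proposition \ref{Prop: key} gives (L3) for $(\fX,\De^p,\Sigma_\fe^{min},\cD_\fe^a)$.

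To check (L1) and (L2) for $\tau\in\Sigma_\fe$, we may assume $\tau\in\Sigma$ by Lemma \ref{Lem: move}. The nonpositivity in (L2) holds because $\Sigma_\fe$ is a base. If $|\tau|\subset\De_\fe$, the other conditions are inherited from $X$. Otherwise $\tau$ is a white simple root of $G_\fe$ by Lemma \ref{Lem: rank one}, and $\tau^{min}$ is $\tau$ or $2\tau$. In the latter case $\tau$ has type $B_n$ or $G_2$ for $X$, so $\check\tau/2=a_\tau$ is integral on $\fX$.

We thus have a Luna datum, and hence a variety $Y$ satisfying (D1). The same case distinction gives (D3). It also shows that $\hat\tau$ is the same for $X$ and for $Y$. By Lemma \ref{Lem: lift}(2), $\hat\Phi_Y$ is the union of the $\hat\sig$ with $\sig\in\Phi_{X,\fe}$. Together with (E2) this gives (D2). Conditions (D1)--(D3) determine the Luna datum, whence uniqueness.

Conversely, let $Y$ be a descendant. Every element of $\hat\Phi_Y$ restricts to a coroot of $\Phi_Y$, so (D2) implies (E2). Suppose that (E3) fails for a Hopf root $\tau$ with partner $\sig$. Then $\tau,\sig\in\Sigma_\fe$, and $\tau\in\De_\fe\cap\fX$ by Lemma \ref{Lem: rank one}. The functional $c=a'_\tau|_\fX\in\bc(\tau)$ satisfies $\la c,\sig\ra=1$. By (L3) for $Y$ and (D3), we get $\sig\in\De_\fe\cap\fX$ and $c\in\bc(\sig)$. A partner which is a root has type $A_1$, so $c$ comes from $\cD^a$. But $\la c,\tau\ra=1$ and $\tau\notin\De$, contrary to (L3) for $X$.
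\end{proof}

\begin{Lem}\label{Lem: lattices}
The lattices of \S\ref{Sec: colors} for the descendant satisfy $\Lam_\fe\subset\Lam$, $\fX_\fe^\circ=\fX^\circ$ and $\Lam^d_\fe\subset\Lam^d$.
\end{Lem}
\begin{proof}
Let $\tau\in\Sigma_\fe$. By Lemma \ref{Lem: move} and \eqref{eqn: trivial}, we may assume $\tau\in\Sigma$ when proving the first inclusion. If $\tau$ is doubled for $X$, then $\bc(\tau)=\{\check\tau/2,\check\tau/2\}$. In the descendant, $\tau$ either keeps its type or acquires type $A_1$, so it is still doubled. Hence $\Lam_\fe\subset\Lam$.

The color pairs of the descendant include those of $X$ by (E1), and they are all $W'$-translates of those of $X$. So \eqref{eqn: circ} and \eqref{eqn: trivial} give $\fX_\fe^\circ=\fX^\circ$. Finally, \eqref{eqn: trivial} shows that each element of $\Sigma_\fe\cap\fX^\circ$ is congruent modulo $\Lam$ to an element of $\Sigma\cap\fX^\circ$.
\end{proof}

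\section{Endoscopic data for spherical varieties}\label{Sec: rational}

\subsection{Endoscopic data}
The action of $\Ga$ on $X^*(A)$ preserves $\fX$, $\De^p$, $\Sigma$ and the color pairs \cite[\S2]{BG}.

\begin{Def}\label{Def: datum}
An \emph{endoscopic datum} for $X$ consists of an admissible subgroup $\check G_\fe$ and a continuous cocycle $\ga\mapsto w_\ga\in W_X$, such that each $\ga_\fe=w_\ga\ga$ preserves $\check\Phi_\fe$ and $\Phi^+_{X,\fe}$.
\end{Def}

Apply Lemma \ref{Lem: move}(1) to $w_\ga$ and $\ga\check\Phi_\fe$. It shows that $w_\ga\in W'$ and that $\ga_\fe$ preserves $\De_\fe$. We give $G_\fe$ the quasi-split $k$-structure defined by the $\ga_\fe$.

A point $x\in\hat X^{\heartsuit,\Ga}$ determines a cocycle as follows; see \cite[\S7.1]{Les} for the Galois action on $\check G_X$. Translate $x$ by $\check G_X$ so that it is the image of some $t\in\check A$ with $t^2\in Z(\check L_X)$. It is then fixed by a $\check G_X$-conjugate of $\Ga$ in $\check G_X\rtimes\Ga$. By Lemma \ref{Lem: adapted}, the root system of $\check G_{X,x}$ is dual to
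\[
\Phi_{X,x}=\{\sig\in\Phi_X:\text{the elements of $\hat\sig$ take the same value on }t\}.
\]
Multiply the conjugate of $\ga\in\Ga$ by an element of $\check G_{X,x}$, so that the product normalizes $\check A_X$ and preserves $\Phi^+_{X,x}$. The product is unique modulo $\check A_X$. Its image $w_\ga\ga\in W_X\rtimes\Ga$ therefore defines a cocycle.

\begin{Prop}\label{Prop: points}
There is a smallest admissible subgroup $\check G_\fe$ with $\Phi_{X,\fe}=\Phi_{X,x}$. Together with $(w_\ga)$, it is an endoscopic datum.
\end{Prop}
\begin{proof}
We first construct a character $\chi$ of $\zz\hat\Phi_X$. Let $\vartheta$ be the involution of $\hat\De$ from \S\ref{Sec: dual}. On the components where it is a diagram automorphism, put $\chi(\check\eta)=(\check\eta-\vartheta\check\eta)(t)$. There $\vartheta$ commutes with $W_X$, so every $\hat\sig$ is a $\vartheta$-orbit.

Now take a component of type $B_3$ whose ends $\check\eta_1,\check\eta_2$ are exchanged. A root lies in a two-element set $\hat\sig$ exactly when the sum of its coefficients at the two ends is prime to $3$. The two elements then differ by $\pm(\check\eta_1-\check\eta_2)$. If $\check\eta_1(t)=\check\eta_2(t)$, put $\chi=1$ on this component. Otherwise let $\chi$ be $1$ on the middle vertex, and the same primitive cube root of unity on both ends.

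In all cases, an element of $\hat\sig$ lies in $\ker\chi$ if and only if $\sig\in\Phi_{X,x}$. Moreover, $\chi(\check\eta_1)=\chi(\check\eta_2)$ for $\sig\in\Sigma$ of type $D_{n\ge3}$ or $B_3''$, because $(\check\eta_1-\check\eta_2)(t)=\pm1$.

Take the set $\mathcal B$ of Lemma \ref{Lem: lift}(5). For each Hopf root $\tau$ whose partner lies in $\Phi_{X,x}$, replace $\check\tau$ by $a_\tau$. Since $\check\tau\equiv2a_\tau+b_\tau$, the set remains linearly independent. So there is $s\in\check A$ which is trivial on $\check\De^p$ and on these $a_\tau$, and agrees with $\chi$ on the other members of the set. For the replaced roots we have $\check\tau(s)=b_\tau(s)=1=\chi(\check\tau)$. Hence $s$ agrees with $\chi$ on $\hat\Phi_X$. Its connected centralizer is admissible and has $\Phi_{X,\fe}=\Phi_{X,x}$.

Conditions (E1)--(E3) are stable under intersecting root systems, so a smallest such subgroup exists. By Lemma \ref{Lem: move}(1), its translate by $w_\ga\ga$ is again admissible, with the same $\Phi_{X,\fe}$. By minimality it is stable under $w_\ga\ga$.
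\end{proof}

\subsection{Forms with a rational point}
Put $A^n=D(\Lam)$. For each $\Ga$-stable lattice $M\supset\Lam$ there is a connecting map
\[
\delta:A^n(k)\longrightarrow H^1(k,D(M/\Lam)),
\]
functorial in $M$. Its image is the kernel of the map to $H^1(k,D(M))$. By Hilbert's Theorem 90 it is surjective if $\Ga$ permutes a basis of $M$, as in \cite[Lemma 3.14]{Les}.

\begin{Lem}\label{Lem: twist}
For $z\in A^n(k)$, the twist of $X$ by $\delta(z)\in H^1(k,\cA_X)$ has a rational point. The geometric classes of the forms of $X$ with a rational point make up the image of $H^1(k,\Aut_d(X^\circ))$.
\end{Lem}
\begin{proof}
Let $U$ be the unipotent radical of $B$, and $\mathring X$ the open $B$-orbit. Since $G(k)$ is Zariski dense, $\mathring X$ has a rational point. So $\mathring X/U$ is a trivial $A_X$-torsor, on which $\cA_X$ acts through its inclusion in $A_X$. The torsor stays trivial after twisting by $\delta(z)$. The fiber over a rational point is a homogeneous space of $U$, so it has a rational point.

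The twist multiplies $\mu_X$ by the image of $\delta(z)\in H^1(k,D(\Lam^d/\Lam))$. This last class is arbitrary, since $\Ga$ permutes a basis of $\Lam^d$. On the other hand, the geometric class of any form $H'\backslash G$, including $X$, lifts to that of $(H')^\circ\backslash G$. The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
The $\ga_\fe$ preserve $\fX$, $\De^p$ and $\Sigma_\fe$. They also preserve the color pairs, by Lemma \ref{Lem: extend} and because $w_\ga\in W'$. So they preserve the combinatorial invariants of the descendant in Theorem \ref{Thm: criterion}. Borovoi and Gagliardi \cite{BG} prove that a homogeneous spherical variety of a quasi-split group whose invariants are Galois stable has a $k$-model with a rational point. This gives $X_\fe=H_\fe\backslash G_\fe$.

By \eqref{eqn: trivial}, $\ga$ and $\ga_\fe$ act in the same way on $\fX^\circ/\Lam$. So (1) follows from (D1) and Lemma \ref{Lem: lattices}.

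Roots of type G lie in $\fX$, so (E1) gives $\fX+\zz\Sigma_\fe=\fX+\zz\Sigma$. The equalities in (2) now follow from (D1) and (D2). The restriction of $\xi_X$ is adapted for $X_\fe$, so Lemma \ref{Lem: adapted} completes (2).

Lemma \ref{Lem: lattices} gives compatible equivariant maps
\[
\Lam_\fe^d/\Lam_\fe\to\Lam^d/\Lam,\qquad (\fX\cap\Lam_\fe^d)/\Lam_\fe\to(\fX\cap\Lam^d)/\Lam .
\]
The second defines $\dist_\fe$, proving (3). The first shows that $\dist_\fe(\mu_X)$ lifts to $H^1(k,\Aut_d(X_\fe^\circ))$, because $\mu_X$ lifts to $\mu_{X^\circ}$. Lemma \ref{Lem: twist}, applied to $X_\fe$, now gives a form satisfying (4), as well as the description of all the classes that occur. The last assertion of the theorem is Proposition \ref{Prop: points}.
\end{proof}

\section{Involutions and outer classes}\label{Sec: symmetric}

We now allow any characteristic different from $2$, and take $X$ as in Theorem \ref{Thm: symmetric}. Choose the $k$-rational pair $(A,B)$ to be $\theta$-admissible \cite[\S4.3]{Les}. Thus $\theta$ preserves $A$ and is trivial on the derived group of the Levi subgroup $L$ with base $\De^p$. It makes negative every positive root outside $L$. A root $\be$ is \emph{real} if $\theta\be=-\be$. Put $K=(G^\theta)^\circ$.

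We recall the standard structure theory from \cite{Ri,Vu} and \cite[Appendix B]{Les}. The set $\Phi_X$ consists of the primitive vectors of $\zz\Phi$ on the rays through the nonzero $\be-\theta\be$, $\be\in\Phi$. The lattice $\Lam=(1-\theta)\zz\Phi$ has as a basis the distinct $\al-\theta\al$ with $\al$ white. For $\tau\in\Sigma\cap\De$, both members of $\bc(\tau)$ equal $\check\tau/2$. The weight lattice of $K\backslash G$ is
\begin{equation}\label{eqn: K}
\fX_K=\{\lam\in X^*(A):\theta\lam=-\lam,\ \la\check\be,\lam\ra\in2\zz\text{ for all real }\be\},
\end{equation}
and we have $N_G(G^\theta)/K=D(\fX_K/\Lam)$ and $H/K=D(\fX_K/\fX)$.

The lattice $\fX_K$ does not depend on the characteristic. Indeed, by Steinberg's connectedness theorem it consists of the anti-invariant characters whose pullback to $A_{sc}$ lies in $(1-\theta)X^*(A_{sc})$.

\subsection{Rational involutions}
Let $w_L$ be the longest element of the Weyl group of $L$, and $2\check\rho_L$ the sum of its positive coroots. Put $\epsilon(\lam)=(-1)^{\la2\check\rho_L,\lam\ra}$. Over $\bar k$, the next lemma is the usual normal form of an involution \cite{Sp}, \cite[\S2]{Ko}. We include the proof for the sake of rationality.

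\begin{Lem}\label{Lem: involutions}
Let $\theta$ be any $\Ga$-equivariant involution of the root datum which fixes $\De^p$ pointwise and makes negative all positive roots outside $L$. Then $\iota=-w_L\theta$ is an involution of the based root datum. Let $\cI$ be the variety of involutions of $(G,A)$ which induce $\theta$ and are trivial on $L_{der}$. Then $\cI$ is nonempty if and only if $\epsilon$ is trivial on $(\zz\Phi)^\iota$. In that case it is an $A^n$-torsor under conjugation, and $\cI(k)\ne\emptyset$.
\end{Lem}
\begin{proof}
The first claim holds because $\theta$ commutes with $w_L$ and $\iota$ preserves $\Phi^+$. Fix a $\Ga$-stable pinning. Lift $\iota$ to a pinned automorphism, let $\omega$ be the Chevalley involution $e_\al\mapsto-f_\al$, and let $n_L$ be the Tits lift of $w_L$. The automorphisms $\iota$, $\omega$ and $\Ad(n_L)$ commute and are defined over $k$. Their product $\theta_0$ induces $\theta$ and is trivial on $L_{der}$. Its square is $\Ad((2\check\rho_L)(-1))$.

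Therefore $\cI$ consists of the $\Ad(y)\theta_0$, with $y$ in the adjoint torus, such that
\[
\al(y)=1\quad(\al\text{ black}),\qquad \al(y)=\epsilon(\al)\,(\iota\al)(y)\quad(\al\text{ white}).
\]
These equations are solvable exactly when $\epsilon(\al)=1$ for all $\iota$-fixed white $\al$. This is the stated condition, since $\epsilon$ is $\iota$-invariant and trivial on black roots.

Conjugation by $z\in A$ multiplies $\al(y)$ by $(\al-\theta\al)(z)$. So $\cI$ is an $A^n$-torsor if it is nonempty. The torsor is trivial by Hilbert's Theorem 90.
\end{proof}

The criterion does not depend on $k$. So there is a complex symmetric variety with the same root datum, $\theta$ and $\fX$ as $X$. The combinatorial results of Sections \ref{Sec: prelim}--\ref{Sec: rational} therefore apply to $X$.

The white vertices in the support of $\al-\theta\al$ are $\al$ and $\iota\al$. Their coroots agree on $\fX$, and their coefficients are at most $2$. So the types $B_n',C_n',G_2',B_3''$ do not occur. In particular there are no Hopf roots, and every color pair is $\{\check\tau/2,\check\tau/2\}$.

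The roots of type R are the real roots. In type G, $-\theta$ exchanges the associated roots. This is clear for $D_2$, and for $D_{n\geq3}$ it holds because $-\theta$ fixes $e_1$ and negates $e_2,\dots,e_n$. Hence $\theta$ commutes with $W_X\subset W$.

\begin{Prop}\label{Prop: sym}
The endoscopic group attached to $x\in\hat X^{\heartsuit,\Ga}$ in \cite{Les} comes from an endoscopic datum for $X$. The variety $\cI_\fe$ of Lemma \ref{Lem: involutions}, for $G_\fe$ and the same lattice involution $\theta$, has a rational point. Each $\theta_\fe\in\cI_\fe(k)$ has a smooth symmetric $k$-subgroup $H_\fe$ such that $H_\fe\backslash G_\fe$ satisfies \textup{(D1)--(D3)}.
\end{Prop}
\begin{proof}
Choose $t$ and $(w_\ga)$ as in Section \ref{Sec: rational}. Leslie's $\check G_\fe$ is the connected centralizer of the symmetrization $s=(t\theta(t))^{-1}$ of $x$. Thus
\[
\check\Phi_\fe=\{\check\be\in\check\Phi:(\check\be+\theta\check\be)(t)=1\}.
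\]
This system is $\theta$-stable and contains the black and the real coroots. It is therefore admissible, and $\Phi_{X,\fe}=\Phi_{X,x}$. The $\ga_\fe$ fix $x$ and hence $s$. They induce Leslie's outer action on $\check G_\fe$, because $\varphi_X(\check G_{X,x})\subset\check G_\fe$.

The involution $\theta$ commutes with the $\ga_\fe$. The maps $\iota$ and $\epsilon$ are the same for $G_\fe$ as for $G$, and $(\zz\Phi_\fe)^\iota\subset(\zz\Phi)^\iota$. Since $\cI$ is nonempty, Lemma \ref{Lem: involutions} gives $\cI_\fe(k)\ne\emptyset$.

The two groups have the same real roots, so the lattice \eqref{eqn: K} is the same for both. Also $(1-\theta)\zz\Phi_\fe\subset\Lam\subset\fX$. Thus $\fX$ defines a symmetric $k$-subgroup $H_\fe$ for $\theta_\fe$. It is smooth because $D(\fX_K/\fX)$ is. This gives (D1).

Each $\sig\in\Phi_{X,\fe}$ is proportional to $\eta-\theta\eta$ for $\check\eta\in\hat\sig\subset\check\Phi_\fe$. Conversely, suppose that $\be\in\Phi_\fe$ and $\be-\theta\be$ is a positive multiple of $\sig\in\Phi_X$. If $\sig$ has type R, it lies in $\Phi_{X,\fe}$. If it has type G, conjugate by $W_X$ so that $\sig\in\Sigma$. Then $\be$ is positive and its white vertices lie in $|\sig|$, so $|\be|\subset|\sig|$. By Lemma \ref{Lem: lift}(3) and (E2), $\sig\in\Phi_{X,\fe}$.

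So $H_\fe\backslash G_\fe$ has root system $\Phi_{X,\fe}$. Being symmetric, it has the color pairs $\{\check\tau/2,\check\tau/2\}$, as $X$ does. Its data are therefore those of the descendant in Theorem \ref{Thm: criterion}.
\end{proof}

\subsection{The outer class}
For symmetric $X$ we have
\[
\Out(X)=\cA_X/Z(G)=D((\fX\cap\zz\Phi)/\Lam).
\]
Two forms are $G$-inner twists exactly when the class relating them dies in $H^1(k,\Out(X))$; see \cite[\S\S2.4, 3.4]{Les}. Put $F_X=D(\zz\Sigma/\Lam)$. It is the product of the groups $\Res_{k_\sig/k}\mu_2$ over the $\Ga$-orbits of doubled roots, where $k_\sig$ is the field of definition of $\sig$. The factors with $\sig\in\fX^\circ$ make up $\Aut_d(X^\circ)$.

\begin{Lem}\label{Lem: F}
We have $\fX\cap\zz\Phi\subset\zz\Sigma$. Hence $\Out(X)$ is a quotient of $F_X$.
\end{Lem}
\begin{proof}
A generic $\theta$-fixed cocharacter vanishes exactly on the set $\Phi_r$ of real roots. Choose a base of $\Phi$ for which it is dominant. Then $\theta$ is the product of the longest element for $\Phi_r$ and a diagram automorphism. So $\theta$ permutes a basis of $\zz\Phi/\zz\Phi_r$, and every anti-invariant element of this quotient lies in the image of $1-\theta$. Thus $\fX\cap\zz\Phi\subset\Lam+\zz\Phi_r\subset\zz\Sigma$.
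\end{proof}

For $\theta'\in\cI(k)$, let $X_{\theta'}$ be the associated symmetric variety with weight lattice $\fX$. For $z\in A^n(k)$, conjugating by a lift of $z$ to $A$ shows that $X_{z\theta'}$ is the twist of $X_{\theta'}$ by $\delta(z)^{\pm1}$. The same holds for $X^\circ_{z\theta'}$. The sign is immaterial below, since $F_X$ is killed by $2$.

We define $u(\theta')\in H^1(k,F_X)$ as follows. Its component in $H^1(k,\Aut_d(X^\circ))$ is the geometric class of $X^\circ_{\theta'}$. For each remaining doubled root $\sig$, choose root vectors $e_\sig,f_\sig$ of $G$ over $k_\sig$ which are part of an $\mathfrak{sl}_2$-triple. Since $\sig$ is real, we can write
\[
\theta'(e_\sig)=u_\sig f_\sig .
\]
The class of $u_\sig$ in $k_\sig^\times/k_\sig^{\times2}$ is independent of the choice, and we take it as the $\sig$-component. Conjugation by $z$ multiplies $u_\sig$ by $(2\sig)(z)^{-1}$. Hence
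\begin{equation}\label{eqn: u}
u(z\theta')=\delta(z)\,u(\theta').
\end{equation}
Since $\Ga$ permutes a basis of $\zz\Sigma$, the map $u:\cI(k)\to H^1(k,F_X)$ is surjective.

\begin{Prop}\label{Prop: nu}
Every form $X'$ of $X$ with a rational point is isomorphic to some $X_{\theta'}$. The image $\nu_{X'}\in H^1(k,\Out(X))$ of $u(\theta')$ depends only on $X'$ and lifts $\mu_{X'}$. Two such forms are $G$-inner twists if and only if they have the same class $\nu$.
\end{Prop}
\begin{proof}
The map $Hg\mapsto\Ad(g)^{-1}\theta\Ad(g)$ is $\cA_X$-invariant, so it is defined on every form. A rational point of $X'$ thus gives a rational involution. After conjugation by $G(k)$, the pair $(A,B)$ is admissible for it, and it lies in $\cI(k)$.

By \eqref{eqn: u}, the ratio $u(\theta'')/u(\theta')$ and the class relating $X_{\theta'}$ to $X_{\theta''}$ have the same image in $H^1(k,\Out(X))$. This shows that $\nu$ is well defined, and proves the last claim. Finally, $\nu_{X'}$ lifts $\mu_{X'}$ because $F_X\to\Aut_d(X)$ factors through $\Aut_d(X^\circ)$.
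\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: symmetric}]
Each variety in Proposition \ref{Prop: sym} satisfies (1)--(3), by the lattice arguments in the proof of Theorem \ref{Thm: main}. The inclusions $\Lam_\fe\subset\Lam$, $\zz\Sigma_\fe\subset\zz\Sigma$ and $\zz\Phi_\fe\subset\zz\Phi$ give morphisms
\[
F_X\to F_{X_\fe},\qquad\Out(X)\to\Out(X_\fe),
\]
compatible with each other and with $\dist_\fe$. They are defined over $k$ by \eqref{eqn: trivial}.

Since $u$ is surjective for $G_\fe$, we may choose $\theta_\fe\in\cI_\fe(k)$ such that $u(\theta_\fe)$ is the image of $u(\theta)$. Then $\nu_{X_\fe}$ is the image of $\nu_X$. Proposition \ref{Prop: nu} gives (4) and the uniqueness.
\end{proof}

\section{Examples}\label{Sec: examples}

In this section $k$ has characteristic zero. We let $E/k$ be a quadratic extension whose norm map is not surjective, for instance $\mathbb C/\mathbb R$.

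\subsection{The surjectivity conjecture}
\begin{Prop}\label{Prop: false}
There is a symmetric variety $X$ of a simply connected quasi-split $k$-group for which $H^1(k,\cA_X)\to H^1(k,\Aut_d(X))$ is not surjective.
\end{Prop}
\begin{proof}
Let $G=\Res_{E/k}\SL_2\times(\SL_2\times\SL_2)$. Let $\theta$ be conjugation by $\diag(1,-1)$ on the first factor and the swap on the second. Then $K=\Res_{E/k}\mathbb G_m\times\SL_2$, and
\[
N_G(K)/K=\Res_{E/k}\mu_2\times\mu_2,\qquad\Aut_d(K\backslash G)=\Res_{E/k}\mu_2 .
\]
Let $H$ be the preimage of the diagonal $\mu_2$, and put $X=H\backslash G$. Then $\cA_X\simeq\Res_{E/k}\mu_2$. The map to $\Aut_d(X)=(\Res_{E/k}\mu_2)/\mu_2\simeq\mu_2$ is the norm. On cohomology it induces the norm $E^\times/E^{\times2}\to k^\times/k^{\times2}$, which is not surjective.
\end{proof}

Lemma \ref{Lem: twist} is the statement that replaces the conjecture in our arguments.

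\subsection{Non-symmetric varieties}
\begin{Ex}\label{Ex: RS}
Let $X=\Sp_{2n}\backslash\GL_{2n+1}$. Here $\fX=\zz^{2n+1}$, $\De^p=\emptyset$, and the spherical roots $e_i-e_{i+2}$ have type $A_2$. The centralizer of $\diag(1,-1,1,\dots,1)$ is admissible, and $G_\fe=\GL_{n+1}\times\GL_n$. All spherical roots become simple in $G_\fe$, and the colors of the descendant are the functionals $e_i-e_{i+1}$. These cut out the interlacing cone. So $X_\fe$ is the Rankin--Selberg variety $\GL_n\backslash(\GL_{n+1}\times\GL_n)$, for the embedding $g\mapsto(\diag(g,1),{}^tg^{-1})$.
\end{Ex}

\begin{Ex}\label{Ex: Hopf}
Condition (E3) cannot be omitted, even if one gives up (D3). Let $X=\Spin_7\backslash\Spin_9$ be the $15$-sphere. It has the Hopf root $\tau=e_1$, with partner $\sig=e_2+e_3+e_4$, and
\[
\fX=\zz\tau+\zz\tfrac{\tau+\sig}2 .
\]
The subsystem $C_1\times C_3$ of $\check\Phi=C_4$ is endoscopic, and contains $\hat\Phi_X$ and $\check\De^p$. Suppose that some $G_\fe$-variety had lattice $\fX$ and spherical roots $\tau,\sig$. As $\tau\in\De_\fe$, (L3) would give a color with value $1$ on $\tau$ and $0$ on $\sig$. No such functional is integral on $\fX$.
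\end{Ex}

\begin{Ex}\label{Ex: SU5}
Let $G$ be the quasi-split $\SU_5$ attached to $E$. Put $\sig=\al_1+\al_4$ and $\lam=(1,0,-2,1,0)$. Take the Luna datum with $\fX=\zz\lam+\zz\sig$, $\Sigma=\{\sig\}$ and $\De^p=\emptyset$. The Galois group exchanges $\lam$ and $\sig-\lam$. Thus $A_X=\Res_{E/k}\mathbb G_m$ and $\cA_X=\mathrm U_1$, and the center acts trivially. By Lemma \ref{Lem: twist}, every form of $X$ has a rational point.

Let $\check G_\fe$ be the centralizer of $\diag(1,-1,1,1,-1)$. Let $w_\ga=n_\sig$ if $\ga$ is nontrivial on $E$, and $w_\ga=1$ otherwise. This is an endoscopic datum. We have $\fX\cap\zz\Phi_\fe=\zz\lam$ and $\Lam_\fe=0$, so
\[
\cA_X/Z(G)\longrightarrow\cA_{X_\fe}/Z(G_\fe)
\]
is an isomorphism. Since $\cA_{X_\fe}=A_{X_\fe}$, only one form of $X_\fe$ has a rational point, whereas $H^1(k,\mathrm U_1)\ne1$. So no transfer of forms with rational points is compatible with twisting through this map. For symmetric varieties, Theorem \ref{Thm: symmetric} provides such a transfer.
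\end{Ex}

\end{document}
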